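\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\Hor}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}[1]{\medskip\noindent\emph{#1.}}

\title{Quadratic-time pseudo-Anosov computations from the orbit of one curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margalit, Strenner, Taylor, and Yurtta\c{s} proved that a train track and a matrix encoding the stretch factor and unstable foliation of a pseudo-Anosov mapping class can be computed in time quadratic in the word length and polynomial in the complexity of the surface. We give a short proof, by means of a new algorithm. After certain differences are taken, the coordinates of the iterates of a curve form the orbit of a single linear map, and this map is found by solving a linear system.
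\end{abstract}

\maketitle

\section{Introduction}

Problem 20 on Thurston's 1982 list \cite{Th} asks for a program that puts a surface diffeomorphism into canonical form. In the pseudo-Anosov case this means finding the stretch factor and the invariant measured foliations. Margalit, Strenner, Taylor, and Yurtta\c{s} \cite{MSTY} showed that this can be done in quadratic time. The purpose of this paper is to prove their theorem in a few pages.

Let $S=S_{g,p}$ be the orientable surface of genus $g$ with $p$ punctures, and let $\xi=3g-3+p$. We assume $\xi\geq1$; the closed torus may be replaced by $S_{1,1}$. For a train track $\tau$, let $V(\tau)$ be the vector space with basis the branches of $\tau$. Following \cite{MSTY}, a \emph{Nielsen--Thurston package} for a pseudo-Anosov $f\in\Mod(S)$ consists of a train track $\tau$ and a rational matrix $D$ acting on $V(\tau)$, such that the largest real eigenvalue of $D$ is the stretch factor and a positive eigenvector for it represents the unstable foliation.

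\begin{main}[Margalit--Strenner--Taylor--Yurtta\c{s}]
Let $\Gamma$ be a finite generating set for $\Mod(S)$. Given a word of length $n$ in $\Gamma$ representing a pseudo-Anosov mapping class, an explicit algorithm produces a Nielsen--Thurston package for that class in time quadratic in $n$ and polynomial in $\xi$.
\end{main}

\p{Computing model} As in \cite{MSTY}, we count bit operations on a multitape Turing machine, with schoolbook arithmetic. The bound that we prove is $\xi^{O(1)}n^2$. It holds for the standard generators, and for any others that satisfy (DT2) below; this plays the role of the assumption on the generators in \cite[Corollary 1.2]{MSTY}. An arbitrary $\Gamma$ is rewritten once in the standard generators, which multiplies $n$ by a constant depending on $\Gamma$.

\p{The idea of the proof} Take a curve $c$ and consider the coordinate vectors of $c,f(c),f^2(c),\dots$. In the flat structure for $f$, the iterates after the first $48\xi^2$ are closer to horizontal than all the curves that define the coordinates. From then on, their intersection numbers with those curves are homological, apart from terms concentrated at the singularities. These terms are periodic, so we can cancel them by taking differences. The resulting vectors are velocities of deformations of the unstable foliation. As $f$ acts on deformations, it follows that one linear map sends each of these vectors to the next.

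\p{Prior work} The algorithm of Bestvina--Handel \cite{BH} finds an invariant train track, but with no known polynomial bound. Iterating a curve in coordinates is the method of Moussafir \cite{Mo}, Hall--Yurtta\c{s} \cite{HY}, and Bell \cite{Be}, among others. Bell--Schleimer \cite{BS} showed that the iterates can converge very slowly, so approximation alone does not suffice.

The proof in \cite{MSTY}, the only one we know of, shows that a bounded iterate of $c$ lies in a region of $\MF(S)$ that contains the unstable foliation and on which $f$ is linear. It uses rectangle hulls and veering triangulations, a construction of approximating rectangles, a forcing lemma for train tracks, and a fitting lemma built on Agol's splitting sequences. We need none of these, and we use no lemma of \cite{MSTY}. Our algorithm never locates a linear region, and we do not reprove the statement about such regions \cite[Theorem 1.1]{MSTY}. It uses $56\xi^2+4\xi$ iterates of $c$ in place of $2464\xi^2+96\xi+1$; in genus two that is $516$ in place of $22{,}465$. We have not optimized the power of $\xi$ in the running time.

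We do borrow ideas. The horizontality function and the bounded slope lemma come from \cite[Section 3]{MSTY}, and our shorter proof of the latter adapts the trick in their Lemma 3.6. The role of roots of unity in this subject is visible in the work of Birman--Brinkmann--Kawamuro \cite{BBK} and Yurtta\c{s} \cite{Yu}. Deforming a foliation by a closed $1$-form on a double cover is classical; compare \cite{HM}. Recovering a linear map from one orbit is Krylov's method; compare \cite{Wi}.

\subsection{The main technical result}
Curves are essential, simple, and closed, and $i(\cdot,\cdot)$ is geometric intersection number. We recall what we need about Dehn--Thurston coordinates from \cite[\S1.2, \S2.6, Addendum]{PH} and \cite[Sections 2--3]{Pe}.

Fix a pants decomposition $\alpha_1,\dots,\alpha_\xi$. A point $\G\in\MF(S)$ is determined by the numbers $m_j=i(\G,\alpha_j)$ together with twist coordinates $t_j$. The coordinates are homogeneous, they are integers for curves, and they are continuous on the open set
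\[
\U=\{\G : m_j>0 \text{ for all } j\}.
\]
A Dehn twist $T_j$ about $\alpha_j$ adds $m_j$ to $t_j$ and changes nothing else. In each pair of pants, $\G$ consists of bands of arcs. Their weights, the \emph{arc weights}, are functions of the $m$-coordinates of the three cuffs, where a puncture has $m=0$. These functions are linear once we know which triangle inequalities hold among the three.

\begin{itemize}
\item[(DT1)] Each $\G$ is carried by a standard train track with $O(\xi)$ branches. The track is read off from these triangle inequalities and the comparisons of each $t_j$ with $0$ and $\pm m_j$. On each standard track, the branch weights are given by an explicit injective rational linear function of $(m,t)$.
\item[(DT2)] The standard generators of $\Mod(S)$ (Lickorish twists, and half-twists if there are punctures) and their inverses act on coordinates by compositions of $\xi^{O(1)}$ maps from a fixed finite list. Each map is piecewise linear and involves a bounded number of coordinates. The list consists of twists, half-twists, and Penner's formulas for the two elementary moves (see \cite[Section 1.2]{MSTY} for a correction to the labels).
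\item[(DT3)] Let $\beta_j$ be the curve that replaces $\alpha_j$ in an elementary move. It misses the other pants curves, and $e_j=i(\alpha_j,\beta_j)$ is $1$ or $2$. There is an explicit integer combination $\delta_j$ of arc weights such that
\[
i(\G,\beta_j)=e_jt_j+\delta_j \quad\text{whenever } t_j\geq m_j .
\]
\end{itemize}
The last item is what Penner's formulas \cite[Theorem 3]{Pe} become when $t_j\geq m_j$. Explicitly, write $\mu_{rs}$ and $\mu'_{rs}$ for the arc weights that he calls $\lambda_{rs}$ and $\kappa_{rs}$. Then $\delta_j=\mu_{11}$ if $e_j=1$, and otherwise
\[
\delta_j=2(\mu'_{11}+\mu_{22}+\mu'_{22}+\mu_{33}+\mu'_{33})+\mu_{23}+\mu'_{23}+\mu'_{12}-\mu_{13}.
\]

It is convenient to replace $t_j$ by $s_j=e_jt_j+\delta_j$ and to set
\[
v(\G)=(m_1,\dots,m_\xi,s_1,\dots,s_\xi)\in\R^{2\xi}.
\]
Since the $\delta_j$ depend only on $m$, the vector $v(\G)$ determines $\G$. Finally, let $c=\alpha_1$, $K=4\xi$, and $Q=48\xi^2$, and define the polynomial
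\[
P(z)=z^Q\prod_{d=1}^{K}(z^d-1)=\sum_\ell P_\ell z^\ell .
\]

\begin{theorem}\label{thm:tech}
Let $f\in\Mod(S)$ be pseudo-Anosov, with stretch factor $\lambda$ and unstable foliation $\F$. For $k\geq0$ let
\[
u_k=\sum_\ell P_\ell\, v\bigl(f^{k+\ell}(c)\bigr).
\]
\begin{enumerate}
\item There is a linear map on the span of the $u_k$ that sends each $u_k$ to $u_{k+1}$.
\item The vectors $\lambda^{-k}u_k$ converge to a positive multiple of $v(\F)$.
\end{enumerate}
\end{theorem}

\subsection{The algorithm}
The input is a word representing a pseudo-Anosov $f$.

\p{Step 1} Apply the word to $c$ repeatedly, $\deg P+2\xi$ times, and form $u_0,\dots,u_{2\xi}$.

\p{Step 2} Let $r$ be least such that $u_r$ lies in the span of $u_0,\dots,u_{r-1}$. Form the matrices $M=(u_0\ \cdots\ u_{r-1})$ and $M'=(u_1\ \cdots\ u_r)$, and set
\[
A=M'(M^{\mathsf T}M)^{-1}M^{\mathsf T}.
\]

\p{Step 3} For a rational linear form $\varphi$, we will see that $\varphi(v(\F))$ has the same sign as the polynomial $\varphi(\adj(zI-A)u_0)$ has at the largest real root of $\det(zI-A)$. Use this test to find a standard track carrying $\F$, and the subtrack $\tau$ on which $\F$ has positive weights. Let $L$ be the linear map that converts $v$ to weights on this standard track.

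\p{Step 4} Let $W$ be the space of all $u\in\R^{2\xi}$ such that $LA^ku$ is supported on $\tau$ for $0\leq k<2\xi$. Let $D$ be $LAL^{-1}$ on $L(W)$ and zero on the orthogonal complement of $L(W)$ in $V(\tau)$. Output $(\tau,D)$.

\medskip

The following corollary of Theorem~\ref{thm:tech} gives the Main Theorem.

\begin{corollary}\label{cor:main}
For a word of length $n$ in generators satisfying \textup{(DT2)}, the algorithm outputs a Nielsen--Thurston package for $f$ using $\xi^{O(1)}n^2$ bit operations.
\end{corollary}

\subsection{Outline of the proof}
Section~\ref{sec:example} is an example. In Section~\ref{sec:slope} we bound the ratio of the slopes of disjoint saddle connections by looking at one triangle at a time. In Section~\ref{sec:deform} we prove the deformation lemma, which turns a suitable linear combination of iterates of a curve into a path through $\F$ in $\MF(S)$. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:tech} and Corollary~\ref{cor:main}.

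\section{An example}\label{sec:example}

On $S_{1,1}$ we have $v=(m,t)$. Let $f$ act by $(m,t)\mapsto(2m+t,m+t)$. The iterates of $c=(0,1)$ are $(1,1),(3,2),(8,5),(21,13),\dots$. Since $f$ is linear, Step 2 simply returns
\[
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},
\]
whose leading eigenvalue is $\lambda=(3+\sqrt5)/2$. Step 3 finds that $0<t<m$ at $\F$, which determines the track.

Even here we can see the role of the differences. Pull the curves tight to straight arcs with ends at the puncture. The arcs for $f(c),f^2(c),\dots$ cross the arc for $c$ in $0,2,7,20,\dots$ points, while the intersection numbers are $1,3,8,21,\dots$. The extra intersection is hidden at the puncture, and the factor $z-1$ of $P$ removes it. In general $f$ permutes the singularities and their prongs, so the hidden terms are periodic rather than constant. The other factors $z^d-1$ remove those.

\section{Slope}\label{sec:slope}

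From now on we fix a pseudo-Anosov homeomorphism $f$. Let $X$ be its flat surface, with the punctures filled in, and let $\Sigma\subset X$ consist of the singularities and the punctures. In flat charts, which are defined up to sign and translation, $f$ has derivative $\pm\operatorname{diag}(\lambda,\lambda^{-1})$ and $\F$ is the horizontal foliation with measure $|dy|$.

A \emph{saddle connection} is a straight segment that meets $\Sigma$ exactly in its endpoints. None is horizontal or vertical. The \emph{slope} of a saddle connection $\sigma$ is $|dy/dx|$, and its \emph{horizontality} is
\[
\Hor(\sigma)=-\tfrac12\log_\lambda\slope(\sigma),\qquad\text{so that}\qquad \Hor(f(\sigma))=\Hor(\sigma)+1 .
\]
Two saddle connections \emph{cross} if their interiors meet transversely. This section is devoted to the bounded slope lemma; compare \cite[Proposition 3.1]{MSTY}, where the constant is $32\xi^2$.

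\begin{proposition}\label{prop:slope}
If the saddle connections $\sigma$ and $\rho$ do not cross, then
\[
|\Hor(\sigma)-\Hor(\rho)|<24\xi^2=Q/2 .
\]
\end{proposition}

\subsection{Preliminaries}
By a \emph{prong} we mean a horizontal direction at a point of $\Sigma$. The horizontal and vertical directions at such a point cut its neighborhood into \emph{quadrants}.

Each puncture has at least one prong, and every other point of $\Sigma$ has at least three. The Euler--Poincar\'e formula therefore gives $|\Sigma|\leq 4g-4+2p$. It also shows that the total number of prongs is $4g-4+2|\Sigma|$, which is at most $K$. As $f$ permutes the prongs and preserves orientation, we obtain:
\begin{itemize}
\item[$(*)$] for each $q\in\Sigma$ there is a $d$ with $1\leq d\leq K$ such that $f^d$ fixes $q$ and each prong and quadrant at $q$.
\end{itemize}

We also use the standard fact that pairwise non-crossing saddle connections can be completed to a triangulation of $X$ by saddle connections with vertex set $\Sigma$; see \cite{Ta}. Such a triangulation has $6g-6+3|\Sigma|\leq 6\xi$ edges.

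\subsection{Slopes in a triangle}

\begin{lemma}\label{lem:triangle}
Suppose the sides of a triangle in such a triangulation have horizontalities $h_1\leq h_2\leq h_3$. Then $h_3-h_2\leq K$ and $h_2-h_1\leq K$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.2,yscale=0.9]
\filldraw[fill=black!8] (0,0) -- (1,1) -- (0.5,4) -- cycle;
\draw[dashed] (0,0) -- (0.5,2) -- (1,1);
\node[left] at (0,0) {$O$};
\node[right] at (1,1) {$O'$};
\node[above] at (0.5,4) {$Z$};
\node at (0.5,2) {$\bullet$};
\node[above] at (0.5,2) {$E$};
\node[below right] at (0.5,0.5) {$\sigma$};
\end{tikzpicture}
\caption{If both sides at $Z$ are steep, then $f^{-d}(\sigma)=OE$ ends inside the triangle}\label{fig:triangle}
\end{figure}

\begin{proof}
Exchanging the axes and replacing $f$ by $f^{-1}$ exchanges the two inequalities, so we prove the first. Let $\sigma$ be a side of horizontality $h_3$, and lay the triangle out in the plane. Rescaling or reflecting the axes changes neither ratios of slopes nor the derivative of $f$. So we may assume that $\sigma$ runs from $O=(0,0)$ to $O'=(1,1)$ and that the third vertex $Z$ lies above the line $y=x$; see Figure~\ref{fig:triangle}.

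Take $d$ as in $(*)$ for the vertex $O$, and let $\Lambda=\lambda^d$. The saddle connection $f^{-d}(\sigma)$ leaves $O$ in the same quadrant as $\sigma$, with displacement $E=(\Lambda^{-1},\Lambda)$. The point $E$ cannot lie in the interior of the triangle, because the interior contains no point of $\Sigma$.

The segments $OE$ and $O'E$ have slopes $\Lambda^2$ and $\Lambda$. Suppose that $OZ$ and $O'Z$ both have slope greater than $\Lambda^2$. They are steeper than the line $y=x$ and end above it, so both point upward. Then $OE$ lies strictly inside the angle of the triangle at $O$, and $O'E$ lies strictly inside the angle at $O'$. This puts $E$ in the interior, a contradiction. Hence one of these sides has slope at most $\Lambda^2$, and $h_3-h_2\leq d\leq K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
Complete $\sigma$ and $\rho$ to a triangulation, and list the horizontalities of its edges in increasing order. Since $X$ is connected, each gap in the list is straddled by the sides of some triangle. By Lemma~\ref{lem:triangle} the gap has length at most $K=4\xi$. There are fewer than $6\xi$ gaps.
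\end{proof}

\section{The deformation lemma}\label{sec:deform}

Let $\widehat X$ be the metric completion of the universal cover of $S$, taken in the flat metric. It is a $\mathrm{CAT}(0)$ space. Each curve $a$ has a geodesic representative $a^*$, which is a closed chain of saddle connections; see \cite[Section 2]{DLR} or \cite{MT}. The lifts of $a^*$ are geodesic lines in $\widehat X$, meaning that consecutive segments make angles of at least $\pi$ on both sides. Pushing $a^*$ slightly off the punctures gives a loop homotopic to $a$. If $a$ is the core of a flat cylinder we take a boundary component; the slopes do not depend on this choice. The affine image $f(a^*)$ is a geodesic representative of $f(a)$.

We say that $a$ is \emph{flatter} than $b$ if every saddle connection of $a^*$ has greater horizontality than every saddle connection of $b^*$. In that case $f^k(a)$ is flatter than $b$, and $a$ is flatter than $f^{-k}(b)$, for all $k\geq0$. We can now state the deformation lemma.

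\begin{proposition}\label{prop:deform}
Let $B$ be a finite set of curves, and let $a$ be a curve flatter than each of them. Let $R(z)=\sum R_kz^k$ be a real polynomial divisible by $z^d-1$ for all $1\leq d\leq K$. Then there are measured foliations $\F_\eps$, tending to $\F$ as $\eps\to0$, such that
\[
i(\F_\eps,b)=i(\F,b)+\eps\sum_k R_k\, i\bigl(f^k(a),b\bigr)
\]
for all $b\in B$ and all sufficiently small $\eps$.
\end{proposition}

The divisibility hypothesis is used only through the following consequence:
\begin{equation}\label{eq:periodic}
\sum_kR_k\,\psi(k)=0\quad\text{for every sequence $\psi$ with a period $d\leq K$.}
\end{equation}

\subsection{Counting intersections}
Recall that $i(a,b)$ is the number of orbits, under the deck group, of pairs of lifts of $a$ and $b$ that are linked at infinity. Two geodesics in $\widehat X$ have connected intersection. So if lifts of $a^*$ and $b^*$ cross transversely at a regular point, then they meet nowhere else and are linked. In particular, \emph{if $i(a,b)=0$ then no saddle connection of $a^*$ crosses one of $b^*$}.

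Let $\crs(a,b)$ be the number of crossings between saddle connections of $a^*$ and of $b^*$, counted with multiplicity.

\begin{lemma}\label{lem:count}
In the setting of Proposition~\ref{prop:deform}, each $b\in B$ satisfies
\[
\sum_kR_k\,i\bigl(f^k(a),b\bigr)=\sum_kR_k\crs\bigl(f^k(a),b\bigr).
\]
\end{lemma}

\begin{proof}
Call each passage of a geodesic through a point of $\Sigma$ a \emph{turn}. A turn lifts to a pair of directions at a point of $\widehat X$. The directions at that point form a circle, or a line if the point lies over a puncture. The \emph{type} of the turn is the pair obtained by moving each of its directions to the horizontal side of its quadrant, considered up to deck transformations.

Let $a'$ be any curve flatter than $b$. A lift of $a'^*$ and a lift of $b^*$ share no segment, so they meet in at most one point. They are therefore linked exactly when they cross at a regular point, or meet over $\Sigma$ with their two pairs of directions alternating. (Over a puncture, push both lines slightly off the point; they then cross an odd number of times exactly when the directions alternate.) Thus
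\[
i(a',b)=\crs(a',b)+\sum_\theta N_b(\theta),
\]
where $\theta$ runs over the turns of $a'^*$, and $N_b(\theta)$ is the number of lifts of $b^*$ with a turn that alternates with a fixed lift of $\theta$.

When we move the directions of $\theta$ to the horizontal, we pass no direction of $b^*$, since those are steeper. So $N_b(\theta)$ depends only on the type of $\theta$. By $(*)$, for each turn $\theta$ of $a^*$ the type of $f^k(\theta)$ is periodic in $k$, with period at most $K$. Now take $a'=f^k(a)$ and apply \eqref{eq:periodic} to each sequence $N_b(f^k(\theta))$.
\end{proof}

\subsection{Proof of the deformation lemma}
Let $Y\to X\setminus\Sigma$ be the double cover, possibly disconnected, on which $dx$ and $dy$ are globally defined. The deck involution negates both forms. For a curve $b$, let $\widetilde b$ be the sum of the lifts to $Y$ of the saddle connections of $b^*$, taken with multiplicity and oriented so that $dy>0$. The involution negates $\widetilde b$ as well.

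\begin{proof}[Proof of Proposition~\ref{prop:deform}]
We build a cycle in $Y$, and then perturb $dy$ by its Poincar\'e dual.

\p{The cycle} Choose small disks about the points of $\Sigma$, so that each saddle connection of $f^k(a^*)$, for $k\leq\deg R$, and of $b^*$, for $b\in B$, meets them only in radial segments at its two ends. For each saddle connection $\sigma$ of $f^k(a^*)$, delete these radial segments, and continue each end along the boundary of the disk, within its quadrant, until it reaches the ray of a prong. Take both lifts of this arc to $Y$, oriented so that $dx>0$ along $\sigma$, and give them weight $R_k$. Let $\zeta$ be the sum of all these weighted arcs.

The ray of a given prong meets the boundary of its disk in a point with two lifts. Every arc ending there has one lift that starts at the point where $dx$ is positive on the outward direction, and one lift that finishes at the other point. So all ends at this prong make the same contribution to $\partial\zeta$, up to their weights. By $(*)$, the number of ends that $f^k(a^*)$ has at this prong is periodic in $k$, with period at most $K$. Hence $\partial\zeta=0$ by \eqref{eq:periodic}.

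Let $b\in B$. The pieces that we added along the disks miss $b^*$, because $b^*$ is steeper. At every other point of intersection, $\zeta$ points to the right, $\widetilde b$ points up, and $\widetilde b$ is the steeper of the two. So all these crossings are positive, and
\begin{equation}\label{eq:pairing}
\zeta\cdot\widetilde b=2\sum_kR_k\crs\bigl(f^k(a),b\bigr).
\end{equation}

\p{The foliations} By Poincar\'e duality there is a smooth, closed, compactly supported $1$-form $\omega$ on $Y$ with $\int_{\widetilde b}\omega=\zeta\cdot\widetilde b$ for all $b\in B$. Replacing $\omega$ by its anti-invariant part under the involution does not change these integrals. For small $\eps$, the form $dy+\eps\omega$ is then closed, anti-invariant, nowhere zero, and equal to $dy$ near $\Sigma$. So
\[
\F_\eps=|dy+\eps\omega|
\]
is a measured foliation on $S$ that agrees with $\F$ near $\Sigma$.

Now let $b$ be any curve. For small $\eps$, the form $dy+\eps\omega$ is positive along $\widetilde b$, so $b^*$ is transverse to $\F_\eps$ away from $\Sigma$. At a turn, a lift of $b^*$ does not enter and leave through the same sector between adjacent prongs, since it would then make an angle less than $\pi$. Thus $b^*$ is quasi-transverse to $\F_\eps$; in other words, its lifts project without backtracking to the dual tree. The transverse measure of such a path is its intersection number with the foliation \cite[Expos\'e 5]{FLP}. Therefore
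\[
i(\F_\eps,b)=\frac12\int_{\widetilde b}(dy+\eps\omega)=i(\F,b)+\frac\eps2\int_{\widetilde b}\omega .
\]
As $b$ was arbitrary, $\F_\eps\to\F$ in $\MF(S)$. For $b\in B$, equation \eqref{eq:pairing} and Lemma~\ref{lem:count} give the stated formula.
\end{proof}

\section{Proof of Theorem~\ref{thm:tech} and its corollary}\label{sec:proof}

We first express the coordinates through intersection numbers. For $N\geq1$, let $B_N$ consist of the curves $\alpha_j$ and $T_j^{-N}(\beta_j)$, and let
\[
\U_N=\{\G\in\U : t_j+Nm_j>m_j\text{ for all }j\}.
\]
These open sets increase with $N$ and exhaust $\U$. For $\G\in\U_N$, applying (DT3) to $T_j^N(\G)$ gives
\begin{equation}\label{eq:coords}
m_j=i(\G,\alpha_j),\qquad s_j=i\bigl(\G,T_j^{-N}(\beta_j)\bigr)-Ne_j\,i(\G,\alpha_j).
\end{equation}
So on $\U_N$, the vector $v$ is a fixed linear function of the intersection numbers with $B_N$. The point of the next lemma is that $Q$ does not depend on $N$.

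\begin{lemma}\label{lem:flatter}
If $k\geq Q$, then $f^k(c)$ lies in $\U$ and is flatter than every curve of every $B_N$.
\end{lemma}

\begin{proof}
Call two curves \emph{adjacent} if no saddle connection of one crosses a saddle connection of the other. Curves with intersection number zero are adjacent. By Proposition~\ref{prop:slope}, horizontalities of saddle connections in adjacent curves differ by less than $Q/2$.

Every pants curve is adjacent to $c$. Also, $T_j^{-N}(\beta_j)$ is adjacent to some pants curve. If $\xi\geq2$, any pants curve other than $\alpha_j$ will do. If $\xi=1$, then $X$ is a flat torus or its quotient by $-1$, with $\Sigma$ the image of a lattice. The directions of $\alpha_1$ and $T_1^{-N}(\beta_1)$ give a basis of this lattice, so these two curves are adjacent.

Hence, for saddle connections $\sigma$ of $c^*$ and $\rho$ of $b^*$ with $b\in B_N$, we have
\[
\Hor(\rho)<\Hor(\sigma)+Q\leq\Hor(f^k(\sigma)).
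\]
This proves the second claim. If $f^k(c)$ were disjoint from some $\alpha_j$, then the chain $c,\alpha_j,f^k(c)$ would give $k=\Hor(f^k(\sigma))-\Hor(\sigma)<Q$. This proves the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
For the first statement, it suffices to show that every linear relation $\sum C_ku_k=0$ implies $\sum C_ku_{k+1}=0$. Let $a=f^Q(c)$ and $R(z)=z^{-Q}P(z)\sum C_kz^k$. In these terms we are given that
\[
\sum_kR_k\,v\bigl(f^k(a)\bigr)=0,
\]
and we must show that $\sum_kR_k\,v(f^{k+1}(a))=0$.

The foliation $\F$ meets every curve, so it lies in $\U$. By Lemma~\ref{lem:flatter} we may choose $N$ so that $\U_N$ contains $\F$ and $f^k(a)$ for $0\leq k\leq\deg R+1$. By the same lemma, $a$ is flatter than each curve of
\[
B=B_N\cup f^{-1}(B_N).
\]
Let $\F_\eps$ be given by Proposition~\ref{prop:deform}, with $\eps\neq0$ small enough that $\F_\eps\in\U_N$. By \eqref{eq:coords},
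\[
v(\F_\eps)=v(\F)+\eps\sum_kR_k\,v\bigl(f^k(a)\bigr)=v(\F).
\]
Thus $\F_\eps=\F$ in $\MF(S)$. For each $b\in B_N$, the proposition applied to $f^{-1}(b)$ now gives
\[
0=\sum_kR_k\,i\bigl(f^k(a),f^{-1}(b)\bigr)=\sum_kR_k\,i\bigl(f^{k+1}(a),b\bigr).
\]
Using \eqref{eq:coords} once more, we obtain $\sum_kR_k\,v(f^{k+1}(a))=0$.

For the second statement, we use Thurston's theorem that $\lambda^{-k}f^k(c)$ converges in $\MF(S)$ to $\kappa\F$ for some $\kappa>0$; see \cite[Expos\'e 12]{FLP} or \cite[Chapter 14]{FM}. Since $v$ is homogeneous and is continuous on $\U$, the vectors $\lambda^{-k}u_k$ converge to $\kappa P(\lambda)v(\F)$. Finally, $P(\lambda)>0$ because $\lambda>1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We check correctness and then the running time.

\p{Correctness} By Theorem~\ref{thm:tech}(1), the vectors $u_0,\dots,u_{r-1}$ span a subspace invariant under the map $u_k\mapsto u_{k+1}$, so this subspace contains all the $u_k$. The matrix $A$ agrees with that map on the subspace and vanishes on the orthogonal complement. By Theorem~\ref{thm:tech}(2), the matrices $\lambda^{-k}A^k$ converge to a matrix $\Pi$ of rank one, and $\Pi u_0$ is a positive multiple of $v(\F)$. From the Jordan form of $A$, it follows that $\lambda$ is a simple eigenvalue with eigenvector $v(\F)$, that all other eigenvalues have smaller modulus, and that $\Pi$ is the spectral projection for $\lambda$.

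Let $\chi(z)=\det(zI-A)$. Its largest real root is $\lambda$, and $\chi'(\lambda)>0$. Letting $z\to\lambda$ in $\adj(zI-A)=\chi(z)(zI-A)^{-1}$, we obtain $\adj(\lambda I-A)=\chi'(\lambda)\Pi$. This justifies the sign test in Step 3. We apply it first to the triangle inequalities among the $m_j$. After that the $t_j$ are known linear functions of $v$ at $\F$, and we apply it to the remaining comparisons in (DT1), and then to the branch weights. In all we make $O(\xi)$ tests.

The subspace $W$ in Step 4 is rational and contains $v(\F)$. It is $A$-invariant by the Cayley--Hamilton theorem. Since $L$ is injective, the nonzero eigenvalues of $D$ are those of $A|_W$. So $\lambda$ is the largest real eigenvalue of $D$, and it is simple. Its eigenvector is $Lv(\F)$, the vector of weights of $\F$, which is positive on every branch of $\tau$.

\p{Running time} Step 1 applies the word $\deg P+2\xi=56\xi^2+4\xi$ times. By (DT2), this amounts to $\xi^{O(1)}n$ evaluations of formulas from a fixed list. Each evaluation adds $O(1)$ bits to the coordinates, so all integers that occur have $\xi^{O(1)}n$ bits. Each evaluation uses only additions, comparisons, and scaling by constants, so it takes time $\xi^{O(1)}n$. The total is $\xi^{O(1)}n^2$.

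What remains is to form the $u_k$, to do exact linear algebra with matrices of size $O(\xi)$, and to run the sign tests. We quote two classical facts \cite[Chapters 8 and 10]{BPR}. For integer matrices of size $d$ with $\ell$-bit entries, ranks, kernels, inverses, and characteristic polynomials can be computed with $d^{O(1)}$ arithmetic operations on integers of $d^{O(1)}\ell$ bits. By Sturm theory, the same bound holds for finding the signs of one integer polynomial at the ordered real roots of another, when the degrees are at most $d$ and the coefficients have $\ell$ bits. So the rest of the algorithm consists of $\xi^{O(1)}$ arithmetic operations on integers of $\xi^{O(1)}n$ bits. Each costs $\xi^{O(1)}n^2$ bit operations.
\end{proof}

\end{document}
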